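\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\triv}{\mathbf 1}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\til}[1]{\widetilde{#1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\title{Topology and the unstable homology of the partition and Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the order complex of the poset of principal left ideals of a diagram monoid to describe the homology of the partition and Brauer algebras, in all degrees, over any commutative ring and for any parameter $\delta$. The homology agrees with that of the symmetric group through degree $2n-2$ for the partition algebra on $n$ strands, and through degree $n-2$ for the Brauer algebra on an even number $n$ of strands. These ranges are optimal and are about twice the earlier ones. We determine exactly when the agreement holds in every degree. For $\delta=0$ we express the entire homology of the partition algebra as the equivariant homology of explicit subcomplexes of permutohedra, which in particular settles the case of an arbitrary field.
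\end{abstract}
\maketitle

\section{Introduction}
The homology of an augmented algebra $A$ over a commutative ring $K$ is $\Tor^A_*(\triv,\triv)$, where $\triv$ is the module $K$ given by the augmentation. For a group algebra this is group homology. Boyd and Hepworth~\cite{BH} began its study for diagram algebras. The partition algebra $P_n(\delta)$ and the Brauer algebra $\mathrm{Br}_n(\delta)$ are augmented by sending permutation diagrams to $1$ and all other diagrams to $0$. Each has the group algebra of the symmetric group $\Sy_n$ as a retract, so the natural map
\[\iota_i\colon H_i(\Sy_n,K)\longrightarrow \Tor_i^A(\triv,\triv)\]
is split injective. The problem is to find the complementary summand.

Boyd, Hepworth and Patzt~\cite{BHP1,BHP2} proved for both families that $\iota_i$ is an isomorphism if $\delta$ is invertible, or if $i\leq (n-1)/2$. Boyde removed all restrictions for the Brauer algebras with $n$ odd~\cite{Boyde1}, and extended the range for the partition algebras to $i\leq n-1$~\cite{Boyde2}. As far as we are aware, the homology in higher degrees has remained open apart from small cases. So have the questions of the optimal range, and of which $K$ and $\delta$ give an isomorphism in all degrees. More is known for the Temperley--Lieb algebras. Sroka~\cite{Sroka} showed that their homology vanishes in positive degrees when $n$ is odd, and Boyd, Boyde, Randal-Williams and Sroka~\cite{BBRS} reduced the even case to a differential graded algebra of planar loops, for which they found a small model.

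Our approach comes from the representation theory of monoids. Building on work with Margolis and Saliola, Steinberg~\cite{Steinberg} computes $\mathrm{Ext}$ over the algebra of a finite regular monoid, for a module inflated from the group of units against one inflated from the group completion, from the action of the units on the order complex of a poset of principal one-sided ideals. Diagram algebras are twisted algebras of regular monoids~\cite{Wilcox}, and $\triv$ is inflated from the group of units. The twisting changes the picture in just one place: the minimal one-sided ideals need no longer span projective modules. We show that their contribution is governed by the order complexes of the intervals above them, and we apply this once on the left and once on the right. The resolution that we use is related to Sroka's cellular Davis complex~\cite{Sroka} and to Boyde's Mayer--Vietoris complex~\cite{Boyde2}.

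Put $k=n$ and $H=\Sy_n$ for the partition algebra, and $k=n/2$ and $H=\mathbb Z/2\wr\Sy_k$ for the Brauer algebra with $n$ even. Our main result, Theorem~\ref{t:main}, is an isomorphism
\[\Tor_i^A(\triv,\triv)\cong H_i(\Sy_n,K)\oplus H_{i-2k+1}\bigl(C(H,\varepsilon)\otimes D\otimes C(H,\varepsilon)\bigr).\]
Here $C(H,\varepsilon)$ computes the homology of $H$ twisted by the sign character of $\Sy_k$. The complex $D$ is an explicit complex of closed diagrams with $H_0(D)=K/(\delta)$. It is the counterpart of the complex of planar loops in~\cite{BBRS}.

It follows that $\iota_i$ is an isomorphism for $i\leq 2k-2$, and that for $k\geq 2$ the cokernel of $\iota_{2k-1}$ is $K/(2,\delta)$. We also prove that $\iota_i$ is an isomorphism for all $i$ if and only if $\delta$ and $k(k-1)$ generate the unit ideal of $K$. Over each field we find the first degree in which $\iota_i$ fails to be onto.

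Over a field, only the parameter $\delta=0$ is left open by the earlier work. For the partition algebra with this parameter, and any $K$, we go on to compute $D$. The result, Theorem~\ref{t:zero}, gives every homology group of $P_n(0)$ in terms of the subcomplexes of permutohedra that model the ``$(n+1)$-equal'' manifolds of Bj\"orner and Welker~\cite{BW}. We do not obtain a comparable small model of $D$ for the Brauer algebras, and none is needed for the results of the previous paragraph.

Section~\ref{s:prelim} collects the homological and topological facts that we need. Section~\ref{s:ideals} studies the poset of principal left ideals and the resolution that it provides. The main theorem is proved in Section~\ref{s:main} and applied to the map $\iota_i$ in Section~\ref{s:range}. The last section treats $P_n(0)$.

\section{Homological and topological preliminaries}\label{s:prelim}
Throughout, $K$ is a commutative ring and unadorned tensor products are over $K$. All chain complexes are bounded below, $C[j]_q=C_{q-j}$, and $\simeq$ denotes a zigzag of quasi-isomorphisms. We use without comment that tensoring with a complex of projective modules preserves quasi-isomorphisms, and that quasi-isomorphic complexes of projective modules are homotopy equivalent. We write $[N]=\{1,\ldots,N\}$.

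Let $G$ be a finite group and $E\to K$ a free resolution over $KG$. For a complex $X$ of $KG$-modules put $X_{hG}=X\otimes_{KG}E$, changing sides by inversion when necessary. If $X$ consists of free modules, then $X_{hG}$ is quasi-isomorphic to the complex of coinvariants. If $X$ has homology only in degree $j$, then $X\simeq H_j(X)[j]$ over $KG$. A character $\varepsilon\colon G\to\{\pm1\}$ gives a module $K_\varepsilon$, and we put $C(G,\varepsilon)=(K_\varepsilon)_{hG}$. We take this to be extended from a complex of finitely generated free abelian groups. For a $G$-complex $Y$, the homology of $(C_\bullet(Y)\otimes K_\varepsilon)_{hG}$ is denoted $H^G_*(Y,K_\varepsilon)$.

The next lemma is a known consequence of the computation of the homology of extended powers.

\begin{Lemma}\label{l:sign}
Let $K$ be a field of characteristic $p\geq 0$ and let $k\geq 1$. Let $H$ be $\Sy_k$ or $\mathbb Z/2\wr \Sy_k$, and let $\varepsilon$ be inflated from the sign character of $\Sy_k$. Then $H_*(H,K_\varepsilon)\neq 0$ if and only if $k(k-1)=0$ in $K$. If this holds and $p>0$, then the first nonzero group is one-dimensional and lies in degree $(p-2)\lfloor k/p\rfloor$.
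\end{Lemma}
\begin{proof}
For $p=2$ the module is trivial and the result is clear. Otherwise the base of the wreath product has invertible order, so we may take $H=\Sy_k$. The case $p=0$ is then clear too.

Let $p$ be odd. By~\cite[Part~I, \S4]{CLM} applied to the circle, $\bigoplus_{k\geq0}H_{*-k}(\Sy_k,K_\sgn)$ is a free graded commutative algebra, with the $k$th summand in weight $k$. One generator $x$ has degree and weight $1$. Every other generator has the form $\beta^eQ^sy$, where $y$ is a generator, $e\in\{0,1\}$ and $2s>\deg y$. Its weight is $p$ times that of $y$ and its degree is $\deg y+2s(p-1)-e$. The class $\beta Q^1x$, of even degree $2p-2$, is one of the generators.

Write $h$ for degree minus weight. Then $h(\beta^eQ^sy)\geq p\,h(y)+p-2$. Inductively, each generator other than $x$ has weight divisible by $p$ and has $h$ at least $(p-2)/p$ times its weight, with equality only for $\beta Q^1x$. Since $x^2=0$, weight $k$ occurs exactly when $k\equiv 0,1\pmod p$. The unique monomial of that weight minimizing $h$ is $x^e(\beta Q^1x)^{\lfloor k/p\rfloor}$ with $e=k-p\lfloor k/p\rfloor$.
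\end{proof}

The order complex of a poset $P$ is denoted $\Delta(P)$. A natural transformation between functors yields a homotopy between the induced maps of classifying spaces~\cite{Segal}. In particular, comparable order-preserving maps are homotopic.

We shall use two further standard facts. First, suppose that a complex $Y$ has subcomplexes $Y^J$, for $J\subseteq [N]$, with $Y^{[N]}=Y$ and $Y^J\cap Y^{J'}=Y^{J\cap J'}$. Put $\partial Y=\bigcup_{J\neq [N]}Y^J$. By the Mayer--Vietoris sequence, a map of such systems that is a homology isomorphism on each $Y^J$ is one on the pair $(Y,\partial Y)$.

Second, the homology of a compact polyhedral pair $(Y,Y')$ is the Borel--Moore homology of $Y\setminus Y'$. For locally compact semialgebraic sets, Borel--Moore homology has a long exact sequence relating a set, a closed subset and its complement, and it vanishes on any product with $(0,1]$.

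\section{Diagram monoids and their principal ideals}\label{s:ideals}

\subsection{The algebras}
We treat the two families together. In the partition case, $M(r,s)$ is the set of partitions of a set of $r$ left nodes $1,\ldots,r$ and $s$ right nodes $1',\ldots,s'$. In the Brauer case, all blocks are required to have two elements, and $n$, $r$ and $s$ are always even. Elements of $M(r,s)$ are called \emph{diagrams}. The \emph{rank} of a diagram is the number of its blocks that meet both sides.

For $a\in M(r,s)$ and $b\in M(s,t)$, identify the right nodes of $a$ with the left nodes of $b$. Connectivity of the outer nodes defines the product $ab\in M(r,t)$. Let $\ell(a,b)$ be the number of components consisting only of middle nodes, which we call \emph{floating}. Fix $\delta\in K$, put $a*b=\delta^{\ell(a,b)}ab$, and extend bilinearly. Both products are associative.

Fix $n\geq1$, and let $M=M(n,n)$ with its untwisted product. Let $A$ be $KM$ with the product $*$, so that $A=P_n(\delta)$ or $A=\mathrm{Br}_n(\delta)$. The group of units of $M$ is $G=\Sy_n$. The nonunits span an ideal of $A$ with quotient $KG$, and $\triv$ is the inflation of the trivial $KG$-module. We shall also need the left module $V=KM(n,0)$ and the right module $\ov V=KM(0,n)$. Reflection of diagrams, $a\mapsto a^\dagger$, reverses products, so every statement below has a mirror image.

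\begin{Lemma}\label{l:retract}
Let $1\leq r\leq n$. There are $u\in M(r,n)$ and $w\in M(n,r)$ with $u*w=1_r$. Consequently:
\begin{enumerate}
\item $KM(n,r)$ and $KM(r,n)$ are projective $A$-modules;
\item $\triv\otimes_AKM(n,r)=0$ if $r<n$;
\item the product $*$ induces an isomorphism $KM(r,n)\otimes_AV\to KM(r,0)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Both diagrams have the blocks $\{j,j'\}$ for $j<r$. In the partition case, $u$ has the further block $\{r,r',\ldots,n'\}$ and $w=u^\dagger$. In the Brauer case, $u$ has the further blocks $\{r,r'\}$ and $\{(r+1)',(r+2)'\},\ldots,\{(n-1)',n'\}$, and $w$ has $\{r,r+1\},\ldots,\{n-2,n-1\}$ and $\{n,r'\}$. Then $uw=1_r$ with no floating component.

Hence $f=w*u$ is an idempotent of $A$, and it acts as zero on $\triv$ if $r<n$. Multiplication by $u$ and $w$ gives $KM(n,r)\cong A*f$, $KM(r,n)\cong f*A$ and $KM(r,0)\cong f*V$. The three assertions follow.
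\end{proof}

\subsection{The poset of principal left ideals}
Let $\Omega$ be the poset of principal left ideals of $M$. Its maximum is $M$, and $G$ acts on it by right multiplication. Each $x\in\Omega$ spans a left ideal $Kx$ of $A$.

A diagram $m\in M$ of rank $r$ factors as $m=wu$, with $w\in M(n,r)$ and $u\in M(r,n)$ both of rank $r$. We have $w^\dagger w=1_r=uu^\dagger$, and therefore $Mm=M(n,r)u$. The map $b\mapsto bu$ is injective on $M(n,r)$ and creates no floating components. Thus
\begin{equation}\label{eq:ideal}
K[Mm]\cong KM(n,r)
\end{equation}
as $A$-modules. We call $r$ the rank of the ideal $Mm$.

Record the partition that $m$ induces on its right nodes, and \emph{mark} those blocks that are joined to a left node. Left multiplication can merge marked blocks and remove marks, but it does not alter unmarked blocks. This gives the familiar description of $\Omega$ (cf.~\cite{Wilcox}). In the partition case, $\Omega$ is the set of marked partitions of $[n]$, where $x\leq y$ if each block of $y$ lies in a block of $x$ and each unmarked block of $y$ is an unmarked block of $x$. In the Brauer case, $\Omega$ is the set of partial matchings of $[n]$ under reverse inclusion. In both cases the set $\Omega_0$ of ideals of rank zero consists of minimal elements, namely the ideals $M(n,0)u$ with $u\in M(0,n)$.

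Consider the relative simplicial chain complex
\[X=C_\bullet\bigl(\Delta(\Omega),\ \Delta(\Omega\setminus\{M\})\cup\Delta(\Omega\setminus \Omega_0)\bigr),\]
which is a complex of right $KG$-modules. It has as basis the chains $x_0<\cdots<x_q=M$ with $x_0\in \Omega_0$. From now on, put
\[(k,H)=\begin{cases}(n,\ \Sy_n)&\text{in the partition case,}\\ (n/2,\ \mathbb Z/2\wr\Sy_{n/2})&\text{in the Brauer case,}\end{cases}\]
and let $\varepsilon$ be the character of $H$ inflated from the sign of $\Sy_k$.

\begin{Prop}\label{p:X}
The homology of $X$ is concentrated in degree $k$, where it is the $KG$-module induced from the $KH$-module $K_\varepsilon$. Hence $X_{hG}\simeq C(H,\varepsilon)[k]$.
\end{Prop}
\begin{proof}
The complex $X$ is the direct sum, over $x\in\Omega_0$, of the augmented chain complexes of the open intervals $(x,M)$, shifted up by two. If $[x,M]$ is a Boolean lattice of rank $k$, then $\Delta((x,M))$ is the subdivided boundary of a $(k-1)$-simplex. The summand then has homology $K$, in degree $k$ only, and permutations of the atoms act on it by their sign.

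In the Brauer case $x$ is a perfect matching and $[x,M]$ is the lattice of subsets of its $k$ edges. The group $G$ permutes the perfect matchings transitively with stabilizer $H$, as required.

In the partition case $x$ is a partition with no marks. An element lies above $x$ precisely when each block $b$ of $x$ is either one of its unmarked blocks or a union of its marked blocks. So $[x,M]=\prod_bL_b$, where $L_b$ is the lattice of partitions of $b$, with the discrete partition on top, and with a new minimum adjoined. If $x$ is discrete, this is the Boolean lattice on $[n]$, and $x$ is fixed by $G=H$.

Suppose instead that some block $b$ has at least two elements. Then $L_b$ has a unique atom, and this atom is not its maximum. Let $a$ be the corresponding atom of $[x,M]$. We have $y\vee a=M$ only if $y=M$. The inequalities $y\leq y\vee a\geq a$ therefore contract $\Delta((x,M))$, and $x$ contributes nothing.

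The final assertion is Shapiro's lemma.
\end{proof}

\subsection{A resolution}
For $q\geq 0$ put
\[C_q=\bigoplus_{x_0<\cdots<x_q=M}Kx_0,\]
the sum being over chains in $\Omega$. The differential is $\sum_{j=0}^{q-1}(-1)^jd_j$, where $d_j$ omits $x_j$ and $d_0$ uses the inclusion $Kx_0\subseteq Kx_1$. The algebra $A$ acts on the left of each summand. The group $G$ acts on the right, on the coefficient and on the chain simultaneously. So $C$ is a complex of $A$-$KG$-bimodules with $C_0=A$.

\begin{Prop}\label{p:res}
The projection $A\to KG$ induces a quasi-isomorphism $C\to KG$. There is an exact sequence of complexes of bimodules
\[0\longrightarrow C^+\longrightarrow C\longrightarrow V\otimes X\longrightarrow 0,\]
where $A$ acts on $V$ and $G$ acts on $X$. The terms of $C^+$ are projective $A$-modules, and $\triv\otimes_AC^+$ is the trivial $KG$-module in degree $0$.
\end{Prop}
\begin{proof}
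Sort the basis of $C$ by the coefficient diagram $m\in x_0$. As a complex of $K$-modules, $C$ is then the direct sum over $m\in M$ of the chain complexes of the pairs $(\Delta([Mm,M]),\Delta([Mm,M)))$. If $m$ is not a unit, both spaces are cones with apex $Mm$. If $m$ is a unit, the summand is $K$ in degree $0$. This proves the first statement.

Let $C^+$ be the sum of the terms with $x_0\notin\Omega_0$. It is a subcomplex, and the assertions about it follow from \eqref{eq:ideal} and Lemma~\ref{l:retract}. For $x_0=M(n,0)u$, identify $V$ with $Kx_0$ by $v\mapsto vu$. These maps give $V\otimes X\cong C/C^+$. The actions are as stated because $a*(vu)=(a*v)u$ and $(vu)g=v(ug)$.
\end{proof}

\section{The homology of the partition and Brauer algebras}\label{s:main}
Let $P\to V$ be the bar resolution, with $P_q=A\otimes A^{\otimes q}\otimes V$. It is a free resolution because $A$ and $V$ are free over $K$. Put $B=\ov V\otimes_AP$, so that $B_q=\ov V\otimes A^{\otimes q}\otimes V$. The product $*$ gives a pairing $\mu\colon \ov V\otimes_AV\to KM(0,0)=K$, and hence a chain map $B\to K$. Define
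\[D=\operatorname{cone}(B\to K).\]
Thus $D_0=K$ and $D_{q+1}=B_q$. This is a complex of free $K$-modules whose formation commutes with change of the ground ring.

\begin{Lemma}\label{l:D}
We have $H_0(D)=K/(\delta)$ and $\delta H_*(D)=0$.
\end{Lemma}
\begin{proof}
If $\alpha\in M(0,n)$ and $\beta\in M(n,0)$, then $\alpha*\beta$ is a positive power of $\delta$. We can choose $\alpha_0,\beta_0$ with $\alpha_0*\beta_0=\delta$, by taking one-block partitions in the partition case and two matchings that form a single cycle in the Brauer case. So $H_0(D)=K/(\delta)$.

Multiplication by $\delta$ on $V$ is the composite of the $A$-linear maps $\beta\mapsto\beta\alpha_0$ from $V$ to $A$ and $a\mapsto a*\beta_0$ from $A$ to $V$. Therefore $\delta$ kills $H_{q+1}(D)=\Tor_q^A(\ov V,V)$ for $q\geq 1$. Finally, in $\ov V\otimes_AV$ we have
\[\delta(\alpha\otimes\beta)=\alpha\otimes\bigl((\beta\alpha_0)*\beta_0\bigr)=\mu(\alpha\otimes\beta)\,\alpha_0\otimes\beta_0,\]
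so $\delta$ kills $H_1(D)=\ker\mu$.
\end{proof}

\begin{Prop}\label{p:T}
There is an equivalence $(\triv\otimes_AP)[1]\simeq C(H,\varepsilon)[k]\otimes D$.
\end{Prop}
\begin{proof}
Let $\ov C$ and $\ov X$ be the mirror images of $C$ and $X$, formed from the poset of principal right ideals. Then $\ov C$ resolves $KG$ as a $KG$-$A$-bimodule.

For a principal right ideal $x$, let $x^\circ=xM(n,0)\subseteq M(n,0)$. If $x=wM(r,n)$ with $w$ of rank $r$, then $x^\circ=wM(r,0)$. Moreover, $\beta\in x^\circ$ if and only if $x$ contains the rank zero ideal $x_\beta=\beta M(0,n)$. Define $C^\circ$ in the same way as $\ov C$, but with $Kx_0^\circ$ in place of $Kx_0$. It is a complex of left $KG$-modules. Over $K$ it is the direct sum, over $\beta\in M(n,0)$, of the chain complexes of the pairs $(\Delta([x_\beta,M]),\Delta([x_\beta,M)))$. Since $x_\beta\neq M$, these are pairs of cones, and so $C^\circ$ is acyclic.

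The augmentation of $P$ and the product $*$ give maps
\[\varphi_x\colon Kx\otimes_AP\longrightarrow Kx^\circ\]
that are compatible with inclusions and with the action of $G$. Together they define a map $\varphi\colon \ov C\otimes_AP\to C^\circ$. If $x$ has positive rank, then $\varphi_x$ is a quasi-isomorphism by Lemma~\ref{l:retract} and the mirror image of \eqref{eq:ideal}. If $x$ has rank zero, then $\varphi_x$ is identified with $B\to K$.

It follows that the chains with $x_0$ of positive rank give an acyclic subcomplex of $\operatorname{cone}(\varphi)$, with quotient $\ov X\otimes D$. Since $C^\circ$ is acyclic, we obtain
\[(\ov C\otimes_AP)[1]\simeq\operatorname{cone}(\varphi)\simeq \ov X\otimes D\]
as complexes of $KG$-modules, with $G$ acting trivially on $D$. Now apply $(-)_{hG}$. On the left, $\ov C_{hG}\simeq(KG)_{hG}\simeq\triv$ as complexes of right $A$-modules, and $P$ is free. On the right, use Proposition~\ref{p:X}.
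\end{proof}

We can now prove the main theorem.

\begin{Thm}\label{t:main}
Let $K$ be a commutative ring, $\delta\in K$ and $n\geq 1$. Let $A$ be $P_n(\delta)$, or $\mathrm{Br}_n(\delta)$ with $n$ even. Then, for all $i\geq0$,
\[\Tor_i^A(\triv,\triv)\cong H_i(\Sy_n,K)\oplus H_{i-2k+1}\bigl(C(H,\varepsilon)\otimes D\otimes C(H,\varepsilon)\bigr).\]
The second summand is isomorphic to the cokernel of $\iota_i$.
\end{Thm}
\begin{proof}
Let $F\to\triv$ be a free resolution of right $A$-modules. By Proposition~\ref{p:res}, $C_{hG}\simeq\triv$ as complexes of left $A$-modules. Hence $F\otimes_AC_{hG}$ computes $\Tor_*^A(\triv,\triv)$. The same proposition gives an exact sequence
\[0\longrightarrow F\otimes_AC^+_{hG}\longrightarrow F\otimes_AC_{hG}\longrightarrow (F\otimes_AV)\otimes X_{hG}\longrightarrow 0.\]

The augmentations $F\to\triv$ and $C\to KG$ induce a map $\rho\colon F\otimes_AC_{hG}\to K_{hG}$. On homology, $\rho$ is the map induced by the algebra homomorphism $A\to KG$, so it is left inverse to $\iota_*$. Because $C^+$ consists of projective $A$-modules, $F\otimes_AC^+\to\triv\otimes_AC^+=K$ is a quasi-isomorphism. Thus $\rho$ restricts to a quasi-isomorphism on $F\otimes_AC^+_{hG}$. The long exact homology sequence therefore splits, and
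\[\operatorname{coker}\iota_i\cong\ker H_i(\rho)\cong H_i\bigl((F\otimes_AV)\otimes X_{hG}\bigr).\]

Finally, $F\otimes_AV\simeq F\otimes_AP\simeq\triv\otimes_AP$. By Propositions~\ref{p:T} and~\ref{p:X}, the last displayed complex is quasi-isomorphic to $(C(H,\varepsilon)\otimes D\otimes C(H,\varepsilon))[2k-1]$.
\end{proof}

\section{Comparison with the symmetric group}\label{s:range}
We keep the hypotheses of Theorem~\ref{t:main}, and write $L=C(H,\varepsilon)\otimes D\otimes C(H,\varepsilon)$.

\begin{Cor}\label{c:range}
The map $\iota_i$ is an isomorphism for $i\leq 2n-2$ in the partition case, and for $i\leq n-2$ in the Brauer case. In the next degree its cokernel is $K/(2,\delta)$ if $k\geq2$, and $K/(\delta)$ if $k=1$.
\end{Cor}
\begin{proof}
The three factors of $L$ vanish in negative degrees. Hence so does $L$, and $H_0(L)$ is the tensor product of their zeroth homology groups. Now $H_0(D)=K/(\delta)$, while $H_0(H,K_\varepsilon)$ is $K/(2)$ for $k\geq 2$ and $K$ for $k=1$.
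\end{proof}

Taking $K=\mathbb Z$ and $\delta=0$ shows that neither range can be improved, for any value of $n$. For a particular ring the range can be much larger.

\begin{Cor}\label{c:field}
Let $K$ be a field of characteristic $p>0$, let $\delta=0$ and suppose that $p$ divides $k(k-1)$. Then the least $i$ for which $\iota_i$ is not an isomorphism is
\[2k-1+2(p-2)\lfloor k/p\rfloor,\]
and in this degree the cokernel is one-dimensional.
\end{Cor}
\begin{proof}
Apply the K\"unneth formula to $L$, using Lemma~\ref{l:sign} and $H_0(D)=K$.
\end{proof}

\begin{Thm}\label{t:global}
The map $\iota_i$ is an isomorphism for all $i\geq 0$ if and only if $\delta$ and $k(k-1)$ generate the unit ideal of $K$.
\end{Thm}
\begin{proof}
Put $c=k(k-1)$. We must decide when $L$ is acyclic.

Suppose that $\delta$ and $c$ lie in a maximal ideal, with residue field $\kappa$. Then $L\otimes\kappa$ has nonzero homology by Lemma~\ref{l:sign}, Lemma~\ref{l:D} and the K\"unneth formula. An acyclic, bounded below complex of free modules is contractible, and so remains acyclic after change of rings. Thus $L$ is not acyclic.

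Conversely, suppose that $\delta$ and $c$ generate the unit ideal. If $k=1$, then $\delta$ is a unit and $D$ is acyclic by Lemma~\ref{l:D}. Assume that $k\geq 2$. By the same lemma $c$ acts invertibly on $H_*(D)$, so $D\to D\otimes_{\mathbb Z}\mathbb Z[1/c]$ is a quasi-isomorphism. The groups $H_j(H,\mathbb Z_\varepsilon)$ are finitely generated, and by Lemma~\ref{l:sign} their reductions modulo any prime not dividing $c$ vanish. They are therefore killed by inverting $c$. So the integral form of $C(H,\varepsilon)$ becomes contractible over $\mathbb Z[1/c]$, and $L$ is acyclic.
\end{proof}

For instance, over a field of characteristic $0$ the map $\iota_*$ is an isomorphism for every $\delta$ as soon as $k\geq2$. Over $\mathbb F_5$, the algebra $P_n(0)$ has the homology of $\Sy_n$ exactly when $n\equiv 2,3,4\pmod 5$.

\section{The partition algebra with parameter zero}\label{s:zero}
In this section $A=P_n(0)$. The map $B\to K$ is then zero, so
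\begin{equation}\label{eq:split}
D\cong K\oplus B[1].
\end{equation}

The faces of the permutohedron of dimension $N-1$ correspond to the ordered partitions $\sigma=(\sigma_1,\ldots,\sigma_s)$ of $[N]$. The face $\sigma$ has dimension $\sum_j(|\sigma_j|-1)$. We have $\tau\leq\sigma$ when $\sigma$ is obtained from $\tau$ by merging consecutive blocks. Let $\mathscr Y_{N,n}$ be the poset of ordered partitions all of whose blocks have at most $n$ elements, and put $Y_{N,n}=\Delta(\mathscr Y_{N,n})$. This is the subdivision of an $\Sy_N$-invariant subcomplex of the permutohedron. It is the usual compact model for the space of points of $\mathbb R^N$ with no $n+1$ coordinates equal, which was studied in~\cite{BW}. We take $Y_{0,n}$ to be a point.

We first interpret $B$ by means of classifying spaces of categories, then replace the categories by posets, and finally compare the posets with $\mathscr Y_{N,n}$. Categories of factorizations of a closed morphism, like those below, also appear in Steinebrunner's work on cobordism categories~\cite{Steinebrunner}.

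\subsection{Strings of diagrams}
Consider the $K$-linear category with objects $1,\ldots,n$ and morphism spaces $KM(r,s)$. By Lemma~\ref{l:retract} every object is a retract of $n$, so this category is Morita equivalent to $A$. Consequently, $B$ is quasi-isomorphic to the two-sided bar complex of the category with coefficients in $KM(0,-)$ and $KM(-,0)$. In degree $q$ that complex has as basis the \emph{strings}
\[(\alpha,a_1,\ldots,a_q,\beta)\in M(0,r_0)\times M(r_0,r_1)\times\cdots\times M(r_{q-1},r_q)\times M(r_q,0)\]
with $1\leq r_j\leq n$. Gluing the diagrams of a string produces $q+1$ columns of nodes, which fall into connected \emph{components}. The $j$th face map deletes column $j$ and multiplies the two adjacent diagrams. Since $\delta=0$, the face is zero if some component is contained in column $j$. Otherwise it preserves the set of components.

The complex thus splits according to the number $N\geq 1$ of components. Let $\til B(N)$ be the complex of strings together with a bijective labelling of their components by $[N]$. It consists of free $K\Sy_N$-modules, and its coinvariants form the $N$th summand. Hence
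\begin{equation}\label{eq:BN}
B\simeq\bigoplus_{N\geq1}\til B(N)_{h\Sy_N}.
\end{equation}

Fix $N\geq 1$. Order $\{-,0,+\}$ by $-<0<+$, and give $\{-,0,+\}^N$ the product order. For $v$ in this poset let $z(v)=\{i\mid v_i=0\}$, and put
\[Q^\infty=\{v\mid z(v)\neq\emptyset\},\qquad Q=\{v\mid 1\leq|z(v)|\leq n\}.\]
For a subposet $R\subseteq Q^\infty$ and $J\subseteq[N]$, let $R^J=\{v\in R\mid z(v)\subseteq J\}$. Put $\partial R=\bigcup_{J\neq[N]}\Delta(R^J)$ and $\Gamma(R)=C_\bullet(\Delta(R),\partial R)$. The basis of $\Gamma(R)$ consists of the \emph{full} chains in $R$, meaning those along which every coordinate takes the value $0$.

\begin{Prop}\label{p:toposet}
There is a quasi-isomorphism $\til B(N)\to\Gamma(Q)$ of complexes of $K\Sy_N$-modules.
\end{Prop}
\begin{proof}
We define a category $\mathscr F$. An object $x$ consists of:
\begin{itemize}
\item an integer $1\leq r_x\leq n$ and diagrams $\alpha_x\in M(0,r_x)$ and $\beta_x\in M(r_x,0)$;
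\item an element $v_x\in Q$;
\item a bijective labelling of the components of the string $(\alpha_x,\beta_x)$ by $z(v_x)$.
\end{itemize}
Each node carries the label of its component. There are no arrows $x\to y$ unless $v_x\leq v_y$. In that case an arrow is a diagram $a\in M(r_x,r_y)$ such that $\alpha_xa=\alpha_y$ and $a\beta_y=\beta_x$, and such that two nodes of the string $(\alpha_x,a,\beta_y)$ are connected if and only if they have the same label.

A path $x_0\to\cdots\to x_q$ of arrows $a_1,\ldots,a_q$ gives a string $(\alpha_{x_0},a_1,\ldots,a_q,\beta_{x_q})$. Two nodes in columns $j-1$ and $j$ are connected in it exactly when they are connected in $(\alpha_{x_{j-1}},a_j,\beta_{x_j})$. The columns in which a given label occurs are consecutive, because the $v_{x_j}$ increase. Hence the components of the string are the sets of nodes with a common label. The case $q=2$ shows that the untwisted product of two arrows is an arrow, so $\mathscr F$ is a category.

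We also see that a $q$-simplex of the nerve in which all $N$ labels occur gives a basis element of $\til B(N)$. Conversely, a labelled string comes from exactly one such simplex. Indeed, $\alpha_{x_j}$ and $\beta_{x_j}$ must be the products of the diagrams to the left and to the right of column $j$. The $i$th coordinate of $v_{x_j}$ must be $-$, $0$ or $+$ according as component $i$ lies to the right of, meets, or lies to the left of that column. A face of the string vanishes exactly when the corresponding face of the simplex loses a label.

Let $\mathscr F^J$ be the full subcategory on the objects with $z(v_x)\subseteq J$. We have shown that $\til B(N)$ is the unnormalized chain complex of the nerve of $\mathscr F$, relative to the union of the nerves of the $\mathscr F^J$ with $J\neq[N]$. The functor $\pi\colon\mathscr F\to Q$ given by $\pi(x)=v_x$ is $\Sy_N$-equivariant. It now suffices to prove that each restriction $\mathscr F^J\to Q^J$ is a homotopy equivalence.

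Define $\psi\colon Q\to\mathscr F$ as follows. The object $\psi(v)$ lies over $v$, has one node for each label in $z(v)$, in increasing order, and has $\alpha$ and $\beta$ discrete. The relation $v\leq v'$ is sent to the diagram that partitions the nodes by label. Then $\pi\psi$ is the identity.

Next define $\Phi\colon\mathscr F\to\mathscr F$. The nodes of $\Phi x$ are the blocks of $\alpha_x$, ordered by their least elements and carrying their labels. We take $v_{\Phi x}=v_x$, we let $\alpha_{\Phi x}$ be discrete, and we let $\beta_{\Phi x}$ be the partition by label. For an arrow $a\colon x\to y$, two nodes of $\Phi a$ lie in the same block if they are connected when $\alpha_x$ is glued to $a$. Since $\alpha_xa=\alpha_y$, a block of $\Phi a$ contains at most one node of $\Phi y$. A block containing none comes from an entire component of $(\alpha_x,a,\beta_y)$, so it consists of all nodes of $\Phi x$ with some label that is absent from $y$. It follows that $\Phi a$ is an arrow $\Phi x\to\Phi y$. For composable arrows, both $\Phi(aa')$ and $(\Phi a)(\Phi a')$ record connectivity when $\alpha_x$, $a$ and $a'$ are glued. So $\Phi$ is a functor.

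Let $\eta_x\colon\Phi x\to x$ be the diagram joining each block of $\alpha_x$ to its elements. Let $\theta_x\colon\Phi x\to\psi\pi(x)$ be the partition by label. Both are arrows of $\mathscr F$. For $a\colon x\to y$, the diagrams $\eta_xa$ and $(\Phi a)\eta_y$ are equal, since both record connectivity when $\alpha_x$ is glued to $a$. The diagrams $(\Phi a)\theta_y$ and $\theta_x\,\psi\pi(a)$ are both the partition by label. We thus have natural transformations
\[1_{\mathscr F}\Longleftarrow\Phi\Longrightarrow\psi\pi.\]
None of these constructions changes $v$, so they restrict to each $\mathscr F^J$. Therefore $\psi$ is a homotopy inverse to $\pi$ on each $\mathscr F^J$.
\end{proof}

\subsection{Configurations of intervals}
For an ordered partition $\sigma=(\sigma_1,\ldots,\sigma_s)$ of $[N]$, let $Q_\sigma$ be the set of $v\in Q^\infty$ such that, for some $j$, the vector $v$ is $+$ on $\sigma_1\cup\cdots\cup\sigma_{j-1}$ and $-$ on $\sigma_{j+1}\cup\cdots\cup\sigma_s$. If $\tau\leq\sigma$, then $Q_\tau\subseteq Q_\sigma$. The partition with one block gives $Q^\infty$, and $Q_\sigma\subseteq Q$ for $\sigma\in\mathscr Y_{N,n}$.

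\begin{Lemma}\label{l:sigma}
Each inclusion $\Gamma(Q_\sigma)\to\Gamma(Q^\infty)$ is a quasi-isomorphism, and $\Gamma(Q^\infty)\simeq K_\sgn[N-1]$ over $K\Sy_N$.
\end{Lemma}
\begin{proof}
Clearly $Q_\sigma^\emptyset$ is empty. We claim that $Q_\sigma^J$ is contractible for $J\neq\emptyset$. It is the ordinal sum, over those $j$ for which $\sigma_j$ meets $J$, of the posets
\[U_j=\{v\in\{-,0,+\}^{\sigma_j}\mid\emptyset\neq z(v)\subseteq J\}.\]
Let $c\in U_j$ be $0$ on $\sigma_j\cap J$ and $+$ elsewhere. The coordinatewise join $v\vee c$ lies in $U_j$ whenever $v$ does, and $v\leq v\vee c\geq c$. So each $\Delta(U_j)$ is contractible, and hence so is their join. This proves the claim, and the first assertion follows.

Map $\Delta(Q^\infty)$ to the simplex with vertex set $[N]$ by sending $v$ to the barycenter of the face $z(v)$ and extending linearly. This map is equivariant. It takes $\Delta((Q^\infty)^J)$ to the face $J$, by a homotopy equivalence in view of the claim. So $\Gamma(Q^\infty)$ has the homology of the simplex relative to its boundary.
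\end{proof}

Let $c=(v^0<\cdots<v^q)$ be a full chain in $Q^\infty$. \emph{Cut} it between $v^j$ and $v^{j+1}$ whenever $z(v^j)\cap z(v^{j+1})=\emptyset$. Taking the union of the sets $z(v^j)$ over each of the resulting segments gives an ordered partition $\sigma(c)$ of $[N]$, whose blocks we call \emph{clusters}. From the definitions, $c$ lies in $Q_\sigma$ if and only if $\sigma(c)\leq\sigma$. Let $\Gamma'\subseteq\Gamma(Q)$ be the sum of the subcomplexes $\Gamma(Q_\sigma)$ with $\sigma\in\mathscr Y_{N,n}$. It is spanned by the full chains all of whose clusters have at most $n$ elements.

\begin{Lemma}\label{l:cluster}
The inclusion $\Gamma'\to\Gamma(Q)$ is a quasi-isomorphism.
\end{Lemma}
\begin{proof}
The homology of the quotient is the Borel--Moore homology of the union $Z$ of those open simplices of $\Delta(Q)$ that are full and have a cluster with more than $n$ elements. We show that it vanishes.

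A point $\sum_j\lambda_jv^j$ of $\Delta(\{-,0,+\}^N)$ determines a step function on $[0,1)$, taking the values $v^0<\cdots<v^q$ on consecutive half-open intervals of lengths $\lambda_0,\ldots,\lambda_q$. Its $i$th coordinate is $-$ on $[0,a_i)$, $0$ on $[a_i,b_i)$ and $+$ on $[b_i,1)$. This is the standard identification of the order complex with the product of the $N$ triangles $0\leq a_i\leq b_i\leq1$. Under it, $\Delta(Q)\setminus\partial Q$ becomes the space of families of $N$ nonempty intervals $[a_i,b_i)$ that cover $[0,1)$, with no point covered more than $n$ times. Cuts correspond to the points of $(0,1)$ lying in none of the open intervals $(a_i,b_i)$.

Given such a family, let $0=t_1<\cdots<t_s$ be its distinct left endpoints, and put $t_{s+1}=1$. Define $f(i)\leq g(i)$ by
\[a_i=t_{f(i)},\qquad t_{g(i)}<b_i\leq t_{g(i)+1}.\]
Call $(f,g)$ the \emph{type} of the family. The largest multiplicity of the covering is attained at some $t_j$, and interval $i$ contains $t_j$ exactly when $f(i)\leq j\leq g(i)$. Every cut is a left endpoint, and for $j<s$ the point $t_{j+1}$ is a cut exactly when no $i$ satisfies $f(i)\leq j<g(i)$. Thus the multiplicity bound and the clusters depend only on the type.

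A limit in $Z$ of families of type $(f,g)$ either has fewer left endpoints, or has type $(f,g')$ with $g'\leq g$. Ordering the types by $s$ and then by $\sum_ig(i)$ therefore gives a finite filtration of $Z$ by closed semialgebraic subsets, whose successive differences are the sets $Z_{f,g}$ of families of a fixed type.

Fix a type that occurs in $Z$, and a cluster with more than $n$ elements. Let $t_h$ be the last left endpoint of an interval in this cluster. Not all of the intervals in the cluster can contain $t_h$, so we may fix one of them, say $i$, with $j=g(i)<h$. As $t_{f(i)}<t_{j+1}\leq t_h$, the point $t_{j+1}$ is not a cut. Hence some $i'$ satisfies $f(i')\leq j<g(i')$. Then $i'\neq i$, and interval $i'$ contains $[t_j,t_{j+1}]$. We can therefore move $b_i$ freely in $(t_j,t_{j+1}]$ without affecting the type or the covering property. So $Z_{f,g}$ is homeomorphic to the product of $(0,1]$ with its closed subset $b_i=t_{j+1}$, and its Borel--Moore homology vanishes. The long exact sequences of the filtration complete the proof.
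\end{proof}

\begin{Prop}\label{p:Y}
We have $\Gamma(Q)\simeq C_\bullet(Y_{N,n})\otimes K_\sgn[N-1]$ over $K\Sy_N$.
\end{Prop}
\begin{proof}
Let $T$ be the total complex of the double complex
\[T_{p,q}=\bigoplus_{\sigma^0<\cdots<\sigma^p}\Gamma(Q_{\sigma^0})_q,\]
where the sum is over chains in $\mathscr Y_{N,n}$ and the differential in $p$ is the alternating sum of omissions. The inclusions induce equivariant maps
\[\Gamma'\longleftarrow T\longrightarrow C_\bullet(Y_{N,n})\otimes\Gamma(Q^\infty),\]
the left one being zero for $p>0$. The right one is a quasi-isomorphism for each fixed $p$, by Lemma~\ref{l:sigma}.

For fixed $q$, the complex $T_{\bullet,q}$ is the direct sum, over the basis elements $c$ of $\Gamma'_q$, of the simplicial chain complexes of the posets $\{\sigma\in\mathscr Y_{N,n}\mid\sigma\geq\sigma(c)\}$. Each of these posets has a minimum, so the left map is also a quasi-isomorphism. Now apply Lemmas~\ref{l:sigma} and~\ref{l:cluster}.
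\end{proof}

\subsection{The homology groups}
Combining \eqref{eq:split}, \eqref{eq:BN} and Propositions~\ref{p:toposet} and~\ref{p:Y} gives
\begin{equation}\label{eq:Dzero}
D\simeq\bigoplus_{N\geq0}\bigl(C_\bullet(Y_{N,n})\otimes K_\sgn\bigr)_{h\Sy_N}[N].
\end{equation}
Substituting this in Theorem~\ref{t:main} proves the following.

\begin{Thm}\label{t:zero}
Let $K$ be a commutative ring and $n\geq1$. Put $G_N=\Sy_n\times\Sy_N\times\Sy_n$, acting on $Y_{N,n}$ through its middle factor, and let $\chi$ be the product of the three sign characters. Then, for all $i\geq0$,
\[\Tor_i^{P_n(0)}(\triv,\triv)\cong H_i(\Sy_n,K)\oplus\bigoplus_{N\geq0}H^{G_N}_{i-2n+1-N}(Y_{N,n},K_\chi).\]
\end{Thm}

In a further range of degrees the answer involves only the homology of symmetric groups.

\begin{Cor}\label{c:series}
Let $K$ be a field and put $h_N(t)=\sum_j\dim H_j(\Sy_N,K_\sgn)\,t^j$. For $i\leq4n-2$, the dimension of $\Tor_i^{P_n(0)}(\triv,\triv)$ exceeds that of $H_i(\Sy_n,K)$ by the coefficient of $t^i$ in
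\[t^{2n-1}\,h_n(t)^2\sum_{N\geq0}t^Nh_N(t).\]
\end{Cor}
\begin{proof}
If $N\leq n$, then $Y_{N,n}$ is the whole permutohedron. If $N>n$, then it contains the $(n-1)$-skeleton, so $H_q^{\Sy_N}(Y_{N,n},K_\sgn)\cong H_q(\Sy_N,K_\sgn)$ for $q\leq n-2$. By \eqref{eq:Dzero}, $H_j(D)\cong\bigoplus_NH_{j-N}(\Sy_N,K_\sgn)$ for $j\leq2n-1$. The result follows from Theorem~\ref{t:main} and the K\"unneth formula.
\end{proof}

As an example, take $n=2$ and $K=\mathbb F_2$. Then $h_0=h_1=1$ and $h_2=h_3=1/(1-t)$. The homology of $\Sy_2$ is one-dimensional in every degree, whereas the homology of $P_2(0)$ has dimensions $1,1,1,2,4,7,12$ in degrees $0$ through $6$.

\end{document}
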